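\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\kappa}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[Small Kazhdan constants: a short proof]
{A Short Construction of Small Generating Sets\\
with Small Kazhdan Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelander, Lubotzky and Yao proved that an infinite linear group with $d$
generators, over any field, has generating sets of at most $d+2$ elements
with arbitrarily small Kazhdan constant. We give a short proof of this
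theorem. It uses a limit of matrices of least rank, one generic element,
and ping-pong with a single set. Proximal elements, flag varieties,
boundary maps and relative ping-pong are not needed. The argument also
yields their theorem for non-elementary convergence groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $S$ be a finite generating set of a group $\Gamma$; we do not require
$S=S^{-1}$. The Kazhdan constant of $S$ is
\[
 \kk(\Gamma,S)=\inf_{\pi}\ \inf_{\|\xi\|=1}\ \max_{s\in S}
 \|\pi(s)\xi-\xi\|,
\]
where $\pi$ runs over the unitary representations of $\Gamma$ without
nonzero invariant vectors. It is positive exactly when $\Gamma$ has
property~$(T)$. Write $d(\Gamma)$ for the least size of a generating set,
and $\kk_{\le r}(\Gamma)$ for the infimum of $\kk(\Gamma,S)$ over the
generating sets with $|S|\le r$.

The first Kazhdan groups for which $\kk(\Gamma,S)$ can be arbitrarily
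small were found by Gelander and \.{Z}uk \cite{GZ}. All infinite
hyperbolic groups behave in this way \cite{Osin}, but some infinite groups
do not \cite{OS}. Lubotzky and Yao \cite{LY} showed that
$\inf_S\kk(\Gamma,S)=0$ for infinite finitely generated linear groups, and
asked whether $|S|$ can be kept bounded. Yao \cite{Yao} achieved $|S|=2$
for $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$. Gelander, Lubotzky and Yao then
settled the question in general.

\begin{theorem}[{\cite[Theorem~1.1]{GLY}}]\label{thm:main}
For every field $F$, every infinite finitely generated subgroup
$\Gamma\le\mathrm{GL}_n(F)$ satisfies
\[
 \kk_{\le d(\Gamma)+2}(\Gamma)=0.
\]
\end{theorem}

The purpose of this note is to give a simpler proof. Besides textbook
facts on algebraic groups and property~$(T)$, we quote only a lemma on
embedding rings in local fields (Lemma~\ref{lem:ring}). One further
paragraph gives the second theorem of \cite{GLY}.

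\begin{theorem}[{\cite[Theorem~1.2]{GLY}}]\label{thm:convergence}
The equality $\kk_{\le d(\Gamma)+2}(\Gamma)=0$ also holds when $\Gamma$ is
finitely generated and acts on a compact metrizable space as a
non-elementary convergence group.
\end{theorem}

\subsection{Sketch of proof}
As in \cite{Yao,GLY}, we look for a generating set $\{t\}\cup Y$ such that
the conjugates $t^jyt^{-j}$, for $y\in Y$ and $0\le j<M$, generate a free
group $H$. Property~$(T)$ forces $H$ to have infinite index, and
$\ell^2(\Gamma/H)$ then shows that the Kazhdan constant is at most
$\sqrt{2/M}$.

Let $s_1,\ldots,s_d$ generate $\Gamma$, and put $s_{d+1}=1$. Our generators
are
\begin{equation}\label{eq:generators}
 t\qquad\text{and}\qquad y_i=t^{iM}s_ib\,t^{iM},\quad 1\le i\le d+1.
\end{equation}
They generate $\Gamma$ for every choice of $t,b\in\Gamma$. A cyclically
reduced word in the elements $t^jy_it^{-j}$ is conjugate to a product of
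factors $(s_ib)^{\pm1}t^q$, with $q$ nonzero and bounded in terms of $d$
and $M$. So it is enough that these finitely many factors all map one set
$U$ to proper subsets of $U$.

To arrange this, we let $b$ tend to infinity in a projective
representation over a local field, so that the elements $(s_ib)^{\pm1}$
converge to singular matrices. If the ranks of the limits are as small as
possible, then for generic $t$ the powers $t^q$ move all their images off
all their kernels. A small neighborhood of the union of the images then
serves as $U$.

The saving comes from the order of the choices. In \cite{GLY}, a Schottky
pair $t,b$ is fixed first, using the very proximal elements supplied by
\cite[Theorem~4.3]{BG}. The other generators must then be adjoined freely
to a fixed infinite subgroup of $\langle t,b\rangle$. This is done with a
boundary map into a flag variety, separation of boundary orbits,
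transversality conditions for two-sided products, and relative ping-pong.
Here $b$ is fixed last, and $t$ only has to satisfy finitely many
Zariski-open conditions. None of those steps arises.

Several ingredients are borrowed. The quasi-regular estimate and the
reduction to freeness come from \cite{Yao,GLY}, and
condition~\ref{it:separate} below is a finite analogue of one of Yao's
admissibility conditions. The exponents $iM$ play the role of the disjoint
intervals in \cite{GLY}; similar spacing occurs in work on infinite girth
\cite{Akh,Nak}. The use of an invariant highest weight to handle a
disconnected Zariski closure follows \cite[Section~4]{BG}; see also
\cite{MS}. Limits of least rank are a familiar tool for linear semigroups
and random matrix products \cite{GM,AMS}. We prove each of these in the
form that we need.

\section{The algebraic input and limits of least rank}\label{sec:algebraic}

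In a discrete group with property~$(T)$, every subgroup of finite index
has finite abelianization \cite[Corollary~1.3.6 and Theorem~1.7.1]{BHV}.
Hence its nontrivial free subgroups have infinite index, and the group is
finite if it is virtually solvable.

We use the following facts about a connected semisimple group $\mathbf G$
over an algebraically closed field of any characteristic
\cite[\S\S21.3, 22.2, 26.2, 31.3--31.4]{Hum}. The pairs consisting of a
Borel subgroup and a maximal torus in it are all conjugate. The union of
the maximal tori is Zariski dense. The irreducible rational representations
are classified by their highest weights, and every dominant character
occurs. We also use the following variant of a lemma of Tits.

\begin{lemma}[{\cite[Lemma~2.1]{BG}}]\label{lem:ring}
Every infinite subset of a finitely generated integral domain $R$ becomes
unbounded under some embedding of $R$ in a local field.
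\end{lemma}

For a local field $k$, we regard $\mathrm{PGL}_m(k)$ as an open subset of
the compact metrizable space $\mathcal P=\mathbb P(\mathrm M_m(k))$ of
nonzero matrices up to scalars. Rank, image and kernel make sense on
$\mathcal P$. The products $AB$ and $Ax$, for $A,B\in\mathcal P$ and
$x\in\mathbb P(k^m)$, are defined and jointly continuous wherever they are
nonzero.

\begin{lemma}[A projective representation]\label{lem:representation}
Let $\Gamma\le\mathrm{GL}_n(F)$ be finitely generated and not virtually
solvable. There are a local field $k$ and a homomorphism
$\rho:\Gamma\to\mathrm{PGL}_m(k)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the closure of $\rho(\Gamma)$ in $\mathcal P$ contains a singular
      matrix;
\item for any finitely many triples $(A,B,q)$ with $A,B\in\mathcal P$ and
      $q\in\mathbb Z\setminus\{0\}$, some $t\in\Gamma$ satisfies
      $A\rho(t)^qB\ne0$ for all of them.
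\end{enumerate}
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. Let $\mathbf H^\circ$ be the identity
component of the Zariski closure of $\Gamma$, and let $\mathbf G$ be its
quotient by its solvable radical. Then $\mathbf G$ is connected,
semisimple and nontrivial. The group $\Gamma$ acts on $\mathbf G$ by
conjugation, and $\Gamma^\circ=\Gamma\cap\mathbf H^\circ$ has Zariski-dense
image in $\mathbf G$.

Let $\sigma:\mathbf G\to\mathrm{SL}_m(F)$ be the irreducible representation
whose highest weight is the sum of the positive roots. After composition
with an inner automorphism, any algebraic automorphism of $\mathbf G$
preserves the chosen Borel subgroup and torus, and so fixes this sum. It
therefore preserves the isomorphism class of $\sigma$. By Schur's lemma,
each $\gamma\in\Gamma$ determines a unique
$\rho(\gamma)\in\mathrm{PGL}_m(F)$ with
\[
 \rho(\gamma)\sigma(g)\rho(\gamma)^{-1}=\sigma(\gamma g\gamma^{-1}),
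 \qquad g\in\mathbf G.
\]
By uniqueness, $\rho$ is a homomorphism, and on $\Gamma^\circ$ it agrees
with $\sigma$ up to scalars.

The preimage $\Lambda$ of $\rho(\Gamma)$ in $\mathrm{SL}_m(F)$ is a finite
central extension of $\rho(\Gamma)$. It is thus finitely generated, and so
is the ring $R$ generated by its matrix entries. It is infinite, because it
contains the Zariski-dense subgroup $\Delta=\sigma(\Gamma^\circ)$ of the
nontrivial connected group $\sigma(\mathbf G)$. By Lemma~\ref{lem:ring},
the fraction field $K$ of $R$ embeds in a local field $k$ over which
$\Lambda$ is unbounded. We now view $\rho$ as a map to
$\mathrm{PGL}_m(K)\le\mathrm{PGL}_m(k)$. Take a sequence tending to infinity
in $\Lambda$, and divide each term by an entry of largest absolute value.
The determinants tend to $0$, so any limit point proves~(a).

The set $\Delta$ is Zariski irreducible, being dense in
$\sigma(\mathbf G)$. Moreover, for $q\ne0$ the set
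$\{\delta^q:\delta\in\Delta\}$ spans the full matrix algebra. Indeed, its
$F$-span is Zariski closed, so it contains $\sigma(g^q)$ for every
$g\in\mathbf G$. Every element of a torus is a $q$th power, and the tori
have dense union. Hence the span contains $\sigma(\mathbf G)$, and it
equals $\mathrm M_m(F)$ by Burnside's theorem.

Both properties of $\Delta\subset\mathrm M_m(K)$ persist over $k$, since
extending $K$ changes neither linear independence nor the Zariski topology
on $K$-points. As $A\,\mathrm M_m(k)B\ne0$, each condition
$A\delta^qB\ne0$ defines a nonempty Zariski-open subset of $\Delta$. By
irreducibility, finitely many such subsets have a common point. This
proves~(b).
\end{proof}

\paragraph{\bf Separated contractions.}
Let $E$ be a nonempty finite subset of a group $\Gamma$. A
\emph{separated contraction} for $E$ consists of an action of $\Gamma$ by
homeomorphisms on a compact metrizable space $X$, closed sets
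$X^+,X^-\subset X$ with $X^+$ not open, and a sequence $(b_N)$ in $\Gamma$,
subject to two conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{it:contract}
If $C\subset X\setminus X^-$ is compact and $W$ is a neighborhood of $X^+$,
then $(sb_N)^{\pm1}C\subset W$ for all $s\in E$, both signs, and all large
$N$.
\item\label{it:separate}
For every $L\ge1$ there is $t\in\Gamma$ with $t^qX^+\cap X^-=\varnothing$
whenever $0<|q|\le L$.
\end{enumerate}
The sets $X^+$ and $X^-$ are allowed to meet.

\begin{proposition}[Limits of least rank]\label{prop:rank}
In a finitely generated linear group $\Gamma$ which is not virtually
solvable, every nonempty finite subset $E$ has a separated contraction.
\end{proposition}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:representation}, omit it from the
notation, and put $X=\mathbb P(k^m)$. Let $\Sigma$ be the closure of
$\{(\gamma,\gamma^{-1}):\gamma\in\Gamma\}$ in
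$\mathcal P\times\mathcal P$. Call $(A,A')\in\Sigma$ \emph{minimal} if it
minimizes $\rk A+\rk A'$ on $\Sigma$. By
Lemma~\ref{lem:representation}(a) and compactness, the minimum is less than
$2m$. If one member of a pair in $\Sigma$ is invertible, the other is its
inverse. So both members of a minimal pair are singular.

Choose a minimal pair $(P,Q)$ and $b_N\in\Gamma$ with
$(b_N,b_N^{-1})\to(P,Q)$. The limits of the sequences $(sb_N)^{\pm1}$ form
the finite set
\[
 \mathcal F=\{sP,\ Qs^{-1}:s\in E\}.
\]
The pairs $(sP,Qs^{-1})$ and $(Qs^{-1},sP)$ are minimal, so every
$A\in\mathcal F$ has a partner $A'\in\mathcal F$ with $(A,A')$ minimal. Put
\[
 X^+=\bigcup_{A\in\mathcal F}\mathbb P(\im A),
 \qquad
 X^-=\bigcup_{A\in\mathcal F}\mathbb P(\ker A).
\]
The set $X^+$ is nonempty and is a finite union of proper projective
subspaces, so it is not open. Condition~\ref{it:contract} follows from the
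joint continuity of $(A,x)\mapsto Ax$ and the compactness of $C$.

For~\ref{it:separate}, use Lemma~\ref{lem:representation}(b) to choose $t$
with $At^qB\ne0$ for all $A,B\in\mathcal F$ and $0<|q|\le L$. Fix such
$A,B,q$, with partners $A',B'$. Both members of the pair
\[
 (At^qB,\ B't^{-q}A')
\]
are nonzero, so the pair lies in $\Sigma$ by continuity of multiplication.
Their ranks are at most $\rk B$ and $\rk B'$ respectively. Since $(B,B')$
is minimal, we get $\rk(At^qB)=\rk B$. This says that
$t^q(\im B)\cap\ker A=\{0\}$, as required.
\end{proof}

\section{The quasi-regular estimate}\label{sec:estimate}

The next lemma is \cite[Lemma~3.1]{GLY}, which extends
\cite[Lemma~2.1]{Yao}. We include a brief proof.

\begin{lemma}[Quasi-regular estimate]\label{lem:estimate}
Suppose that $\Gamma$ is generated by $t$ and a finite set $Y$, that
$M\ge1$, and that
\[
 H=\langle t^jyt^{-j}:y\in Y,\ 0\le j<M\rangle
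\]
has infinite index. Then $\kk(\Gamma,\{t\}\cup Y)\le\sqrt{2/M}$.
\end{lemma}

\begin{proof}
The set $\Omega=\{t^{-j}H:0\le j<M\}\subset\Gamma/H$ is fixed pointwise by
$Y$. If two of the listed cosets were equal, $\Omega$ would be a whole
$\langle t\rangle$-orbit. It would then be $\Gamma$-invariant, which is
impossible in the infinite transitive set $\Gamma/H$. Thus $|\Omega|=M$,
while $|t\Omega\mathbin{\triangle}\Omega|\le2$. The unit vector
$M^{-1/2}\mathbf 1_\Omega$ is therefore fixed by $Y$, and $t$ moves it by
at most $\sqrt{2/M}$. Finally, $\ell^2(\Gamma/H)$ has no nonzero invariant
vector.
\end{proof}

\section{Ping-pong with one set}\label{sec:pingpong}

\begin{proposition}[Free conjugates]\label{prop:free}
Suppose that $\{s_1,\ldots,s_{d+1}\}\subset\Gamma$ has a separated
contraction, and let $M\ge1$. There are $t,b\in\Gamma$ such that, with
$y_i$ as in \eqref{eq:generators}, the elements
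\[
 t^jy_it^{-j},\qquad 1\le i\le d+1,\quad 0\le j<M,
\]
form a basis of a free group.
\end{proposition}

\begin{proof}
Take $t$ from~\ref{it:separate} with $L=(2d+3)M$. Choose a compact
neighborhood $U$ of $X^+$ so small that $C=\bigcup_{0<|q|\le L}t^qU$ misses
$X^-$. Since $X^+$ is not open, there is a point $x\in U\setminus X^+$, and
$W=U\setminus\{x\}$ is still a neighborhood of $X^+$. Let $b=b_N$, and put
$z_i=s_ib$ and $z_{-i}=z_i^{-1}$ for $1\le i\le d+1$. If $N$ is large,
then~\ref{it:contract} gives
\begin{equation}\label{eq:pingpong}
 z_it^q\,U\subset U\setminus\{x\},
 \qquad 0<|i|\le d+1,\quad 0<|q|\le L.
\end{equation}

The proposed basis elements and their inverses are
\[
 h_{i,j}=t^{iM+j}z_i\,t^{iM-j},\qquad 0<|i|\le d+1,\quad 0\le j<M,
\]
where $h_{-i,j}=h_{i,j}^{-1}$. It suffices to show that every nonempty
cyclically reduced word $w=h_{i_1,j_1}\cdots h_{i_\ell,j_\ell}$ is
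nontrivial in $\Gamma$. Reading subscripts modulo $\ell$, we see that $w$
is conjugate to
\[
 w'=(z_{i_1}t^{q_1})\cdots(z_{i_\ell}t^{q_\ell}),
 \qquad
 q_\nu=(i_\nu+i_{\nu+1})M+j_{\nu+1}-j_\nu.
\]
Here $|q_\nu|\le L$. As $|j_{\nu+1}-j_\nu|<M$, the equality $q_\nu=0$ would
force $(i_{\nu+1},j_{\nu+1})=(-i_\nu,j_\nu)$, which is excluded in a
cyclically reduced word. So \eqref{eq:pingpong} applies to every factor,
and $w'U\subset U\setminus\{x\}$. In particular $w'\ne1$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Without property~$(T)$ all Kazhdan constants of $\Gamma$ vanish, so suppose
that $\Gamma$ has property~$(T)$. Being infinite, it is not virtually
solvable. Choose generators $s_1,\ldots,s_d$ with $d=d(\Gamma)$, and put
$s_{d+1}=1$. By Proposition~\ref{prop:rank}, the set
$\{s_1,\ldots,s_{d+1}\}$ has a separated contraction.

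Given $M\ge1$, take $t,b$ from Proposition~\ref{prop:free} and let
\[
 S_M=\{t,y_1,\ldots,y_{d+1}\}.
\]
The group $\langle S_M\rangle$ contains every $s_ib$. It therefore contains
$b=s_{d+1}b$ and every $s_i$, so it equals $\Gamma$. The conjugates
$t^jy_it^{-j}$ with $0\le j<M$ generate a nontrivial free group, which has
infinite index by property~$(T)$. Lemma~\ref{lem:estimate} now gives
\[
 \kk_{\le d+2}(\Gamma)\le\kk(\Gamma,S_M)\le\sqrt{2/M},
\]
and $M$ was arbitrary.
\end{proof}

\section{The nonlinear case: convergence groups}\label{sec:convergence}

We need two standard facts about a non-elementary convergence group
$\Gamma$ \cite{Tukia}. Its limit set $X$ is a nonempty, compact, invariant
set without isolated points. The pairs $(g^+,g^-)$ of fixed points of
loxodromic elements $g\in\Gamma$ are dense in $X\times X$. Recall that for
such $g$ one has $g^{\pm N}\to g^\pm$ as $N\to\infty$, uniformly on compact
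subsets of $X\setminus\{g^\mp\}$.

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Section~\ref{sec:proof} used linearity only to obtain a separated
contraction, so it suffices to construct one for a given nonempty finite
set $E\subset\Gamma$. Choose a loxodromic element $a$ and put
\[
 b_N=a^N,\qquad X^+=X^-=Z=\{a^-\}\cup\{sa^+:s\in E\}.
\]
The finite set $Z$ is closed and not open. We have $sa^N\to sa^+$ off
$a^-$ and $a^{-N}s^{-1}\to a^-$ off $sa^+$, uniformly on compact sets, which
gives~\ref{it:contract}. Next choose a loxodromic element $c$ with
$c^+,c^-\notin Z$. Then $c^qZ\to c^\pm$ as $q\to\pm\infty$, so there is
$p\ge1$ with $c^qZ\cap Z=\varnothing$ for all $|q|\ge p$. The element
$t=c^p$ satisfies~\ref{it:separate} for every $L$.
\end{proof}

\end{document}
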